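\documentclass[aps,pra,reprint,10pt,floatfix]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Screening approach to stripes of near-unit contrast in a repulsive spin-orbit-coupled Bose-Einstein superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stripes of a spin-$1/2$ Bose-Einstein condensate with spin-orbit coupling are limited by the repulsive energy of their density modulation. Separating the spin components into two layers, or tuning the interspin repulsion to zero, raises the mean-field contrast at most to $\sqrt{2/3}$, and a high contrast leaves little tolerance to detuning. We propose to insert between the layers a third condensate without Raman coupling. This buffer screens the density interaction and leaves the spin interaction intact. With equal and positive scattering lengths, the contrast can then be made arbitrarily close to unity while the tolerated detuning is made arbitrarily large compared with the recoil energy. We prove this for the global minimizers of the planar Gross-Pitaevskii functional, without any ansatz, and give the phase boundary in closed form. For layers one oscillator length apart, the largest contrast in the dilute limit grows from $0.57$ to $0.90$ when the buffer has a chemical potential of four recoil energies, and to $0.97$ when it is very dense.
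\end{abstract}

\maketitle

Raman-induced spin-orbit coupling \cite{Lin2011} allows a Bose gas with contact interactions to become a supersolid, in which phase coherence coexists with spontaneously formed density stripes \cite{Ho2011,Li2012,Review}. In $^{87}$Rb the stripes are faint and fragile. Martone, Li, and Stringari \cite{MLS,Martone2015} showed that both defects are reduced if the two spin components are confined to displaced layers. Stripes were later detected by Bragg scattering, using orbital pseudospins in a superlattice \cite{Li2017} or a rapid ramp of the Raman coupling \cite{Putra2020}. They have now been imaged in $^{41}$K \cite{Chisholm2026}, where a Feshbach resonance weakens the interspin repulsion and allows a contrast above $50\%$ \cite{Hirthe2026}.

The bilayer and the Feshbach methods share a limitation. In units $\hbar=m=k_0=1$, where $k_0$ is the recoil wave vector and the recoil energy is $E_r=1/2$, the planar single-particle Hamiltonian is
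\begin{equation}
h=\frac{(p_x-\sigma_z)^2+p_y^2}{2}+C\sigma_x+\frac{\delta}{2}\sigma_z .
\label{h}
\end{equation}
Here $\delta$ is the detuning, and $C=\hbar\tilde\Omega/4E_r$ measures the effective Raman coupling $\tilde\Omega$. For $\delta=0$ and $0<C<1$ the spectrum has two minima, at $p_x=\pm\kappa$ with $\kappa=\sqrt{1-C^2}$. For $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}$ the interaction energy density is $(g_1n^2+g_2s_z^2)/2$, where $n=\Psi^\dagger\Psi$, $s_i=\Psi^\dagger\sigma_i\Psi$, and $g_{1,2}=(g_{\uparrow\uparrow}\pm g_{\uparrow\downarrow})/2$. At low density and $\delta=0$ the stripes have contrast $V=(n_{\max}-n_{\min})/(n_{\max}+n_{\min})=C$. They give way to a uniform plane wave at \cite{Ho2011,Li2012}
\begin{equation}
C_{\max}=\sqrt{\frac{2\gamma}{1+2\gamma}}\,,\qquad \gamma=\frac{g_2}{g_1}.
\label{old}
\end{equation}
As long as $g_{\uparrow\downarrow}\ge0$ one has $\gamma\le1$, so even fully separated layers give $V\le\sqrt{2/3}\simeq0.82$. Stability is limited as well. The tolerated detuning is at most of order $2g_2\bar n\le 2g_1\bar n$, where $\bar n$ is the mean density. In the variational theory of Ref.~\cite{Li2012}, on the other hand, stripes lie below the single-minimum state only if $(1-V)^2\ge g_1\bar n/(4E_r+g_1\bar n)$. A high contrast therefore forces the tolerance below $E_r$.

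Other routes rely on further ingredients. Attractive interspin forces give $\gamma>1$, but $C_{\max}$ tends to unity only at the threshold of mean-field collapse, where self-bound stripes are predicted \cite{Sachdeva2020,Baena2020}. Infinite-range forces in a ring cavity can stabilize stripes at any $C<1$ \cite{Mivehvar2015}. An optical lattice can impose the modulation, at the expense of translational invariance \cite{Bersano2019}, and a three-level scheme gives highly visible spin stripes at uniform density \cite{Luo2019}. Correlations beyond mean field also enlarge the striped region \cite{Baena2020b}. The work closest to ours is that of Chen \emph{et al.} \cite{Chen2018}. They found numerically a larger striped region in a mixture with a second spinor condensate, and attributed it to the back action of spin exchange.

In this paper we remove both limitations using only repulsive contact forces in a translationally invariant plane. Instead of increasing $g_2$, we screen $g_1$ by means of a third condensate. The attraction induced by a condensate is well known \cite{Viverit2000} and has been used to create solitons in repulsive gases \cite{Bakkali2021}. What we add is a geometry in which it cancels almost all of $g_1$ and none of $g_2$, and a proof of what the ground states then are.

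As in Ref.~\cite{MLS}, the two spin components occupy Gaussian transverse modes with oscillator length $a_z$, centered at $z=\pm d/2$, so that $\tilde\Omega=\Omega e^{-d^2/4a_z^2}$. A buffer condensate, with order parameter $\Phi$ and density $n_b=|\Phi|^2$, occupies a Gaussian mode with oscillator length $b_z$, centered at $z=0$. It is not affected by the Raman beams, and its atom number is separately conserved. We take equal masses \cite{NoteMass} and a single three-dimensional coupling constant $g>0$. Let $\rho_\uparrow,\rho_\downarrow,\rho_b$ be the normalized transverse density profiles, and let $\rho_\pm=(\rho_\uparrow\pm\rho_\downarrow)/2$. Integration over $z$ gives the interaction energy density
\begin{equation}
\frac{g_1}{2}n^2+\frac{g_2}{2}s_z^2+\eta g_b\,n\,n_b+\frac{g_b}{2}n_b^2 ,
\label{int}
\end{equation}
with $g_{1,2}=g\int\rho_\pm^2\,{\rm d}z$, $g_b=g\int\rho_b^2\,{\rm d}z$, and $\eta g_b=g\int\rho_+\rho_b\,{\rm d}z$. The buffer does not couple to $s_z$, because $\rho_-$ is odd. Completing the square in $n_b$ replaces $g_1$ by
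\begin{equation}
g_0=g_1-\eta^2g_b=g\int(\rho_+-\eta\rho_b)^2\,{\rm d}z>0 ,
\label{g0}
\end{equation}
which measures only the mismatch between the profiles. For $b_z=a_z$ one has $g_b=g/(\sqrt{2\pi}a_z)$, $\eta=e^{-d^2/8a_z^2}$, $g_{1,2}=g_b(1\pm\eta^4)/2$, and $g_0=g_b(1-\eta^2)^2/2$. Hence
\begin{equation}
\gamma=\tanh\frac{d^2}{4a_z^2}\,,\qquad
\gamma_0\equiv\frac{g_2}{g_0}=\coth\frac{d^2}{8a_z^2}.
\label{coth}
\end{equation}
At $d=a_z$ the ratio $\gamma=0.245$ is to be compared with $\gamma_0=8.04$. Moreover $\gamma_0$ is unbounded, and it grows when the layers are brought closer.

To exploit this we factorize the Hamiltonian (\ref{h}). The operator $A=p_x-\sigma_z-iC\sigma_y$ obeys $A^\dagger A=(p_x-\sigma_z)^2+2C\sigma_x+C^2$. Let $\mu$ and $\mu_b>0$ be the chemical potentials of the gas and of the buffer, measured from the transverse zero-point energies. Up to a constant, the grand potential per unit area is the spatial average of
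\begin{align}
W&=\frac{|A\Psi|^2+|\partial_y\Psi|^2}{2}+\frac{g_0}{2}n^2-\nu n+\frac{g_2}{2}s_z^2+\frac{\delta}{2}s_z+B,\nonumber\\
B&=\frac{|\nabla\Phi|^2}{2}+\frac{g_b}{2}(n_b-n_0+\eta n)^2 ,
\label{W}
\end{align}
where $n_0=\mu_b/g_b$ and $\nu=\mu+C^2/2-\eta\mu_b$. We admit all finite-energy states that are periodic, up to constant phases, on a rectangle of any size. A \emph{ground state} is one that minimizes $\langle W\rangle$ among all of them. Two-dimensional patterns, vortices, and phase-separated states are thus included in the competition. A ground state also minimizes the energy at its own atom numbers.

The solutions of $AZ=0$ are
\begin{equation}
Z=c_+\begin{pmatrix}\cos\theta\\-\sin\theta\end{pmatrix}e^{i\kappa x}
+c_-\begin{pmatrix}\sin\theta\\-\cos\theta\end{pmatrix}e^{-i\kappa x},
\label{Z}
\end{equation}
with $\sin2\theta=C$ and $\cos2\theta=\kappa$. Their densities are
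\begin{gather}
n=N+C\alpha\cos(2\kappa x+\vartheta),\qquad s_z=S,\nonumber\\
s_y=\kappa\alpha\sin(2\kappa x+\vartheta),\qquad \alpha^2=N^2-S^2/\kappa^2,
\label{Zdens}
\end{gather}
where $N=|c_+|^2+|c_-|^2$, $S=\kappa(|c_+|^2-|c_-|^2)$, and $2c_+c_-^*=\alpha e^{i\vartheta}$. In linear response, the buffer gives a density wave of wave vector $Q$ the screened coupling constant
\begin{equation}
g(Q)=g_0+\eta^2g_b\frac{Q^2}{Q^2+4\mu_b}.
\label{gQ}
\end{equation}
We write $g_q=g(2\kappa)$ and define
\begin{equation}
g_n=g_0+\frac{C^2}{2}g_q\,,\qquad g_s=g_2-\frac{C^2}{2\kappa^2}g_q .
\label{gngs}
\end{equation}
In this approximation the state (\ref{Z}) has $\langle W\rangle=g_nN^2/2-\nu N+g_sS^2/2+\delta S/2$, to be minimized for $|S|\le\kappa N$. The minimum is a stripe, with $\alpha\ne0$, if and only if $g_s>0$ and $|\delta|<\delta_c$, where
\begin{equation}
\delta_c=2\kappa g_s\bar n\,,\qquad \bar n=\nu/g_n .
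\label{dc}
\end{equation}
Otherwise it is a plane wave.

Our main result is that these stripes describe the true ground states as soon as the \emph{screened} energy $\nu=g_n\bar n$ is small. Neither $g_1\bar n$ nor $g_2\bar n$ has to be small. Precisely, fix $0<C<1$ and $K>1$, and consider any positive couplings in Eq.~(\ref{W}) such that
\begin{equation}
g_0,\,g_s\ge\frac{g_q}{K},\qquad \eta,\,\mu_b\ge\frac1K,\qquad \frac{|\delta|}{\delta_c}\le1-\frac1K .
\label{hyp}
\end{equation}
\emph{There is a number $\nu_0>0$, depending only on $C$ and $K$, such that ground states exist for $0<\nu<\nu_0$. In every ground state the densities are independent of $y$ and exactly periodic in $x$, with}
\begin{gather}
\frac{n(x)}{\bar n}=1+V\cos\Big(\frac{2\pi x}{\lambda}+\vartheta\Big)+O(\sqrt\nu),\nonumber\\
V=C\sqrt{1-\delta^2/\delta_c^2}\,,\qquad \lambda=\pi/\kappa+O(\nu).
\label{main}
\end{gather}
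\emph{The errors are uniform in $x$, with constants depending only on $C$ and $K$.} We draw two consequences before giving the proof.

The first concerns a dilute gas in a given buffer. Conditions (\ref{hyp}) hold for some $K$ whenever $g_s>0$ and $|\delta|/\delta_c$ has a fixed value below unity. With $t=g_0/g_1$ and $u=\mu_b/2E_r$, the inequality $g_s>0$ reads
\begin{equation}
(1+2\gamma)\kappa^4+[(2\gamma+t)u-1]\kappa^2-tu>0 .
\label{quad}
\end{equation}
The positive root $\kappa_c^2$ of the left side gives the largest contrast, $C_{\max}=\sqrt{1-\kappa_c^2}$. This reduces to Eq.~(\ref{old}) for $u\to0$, and to the same formula with $\gamma_0$ in place of $\gamma$ for $u\to\infty$.

Table~\ref{tab} shows that the bound $0.82$ is already exceeded at $\mu_b=E_r$. A moderate buffer suffices because a higher contrast means a longer period, which is screened more efficiently. In the limit of matched profiles, $t\to0$, the root $\kappa_c$ vanishes for all $\mu_b\ge E_r/\gamma$, and stripes fill the whole double-minimum region. The equilibrium period grows too: it is $2.3\,\pi/k_0$ at $C=0.90$ and $4.1\,\pi/k_0$ at $C=0.97$, against at most $1.2\,\pi/k_0$ in the bare bilayer with $d=a_z$.

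\begin{table}[t]
\caption{Largest contrast $C_{\max}$ in the dilute limit, from Eq.~(\ref{quad}). The column $\mu_b=0$ is the bilayer of Ref.~\cite{MLS}. For $b_z\neq a_z$ we use $g_b=g/(\sqrt{2\pi}b_z)$ and $\eta g_b=g\,e^{-d^2/[4(a_z^2+b_z^2)]}/\sqrt{\pi(a_z^2+b_z^2)}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
 & & & & \multicolumn{5}{c}{$\mu_b/E_r$}\\
$d/a_z$ & $b_z/a_z$ & $\gamma$ & $t$ & 0 & 1 & 2 & 4 & $\infty$\\
\hline
1 & 1 & 0.245 & 0.0305 & 0.57 & 0.70 & 0.79 & 0.90 & 0.97\\
1.5 & 1 & 0.510 & 0.140 & 0.71 & 0.83 & 0.88 & 0.91 & 0.94\\
1.5 & 1.6 & 0.510 & 0.0106 & 0.71 & 0.87 & 0.97 & 0.99 & 0.995
\end{tabular}
\end{ruledtabular}
\end{table}

The second consequence is that contrast and stability no longer compete. \emph{For any $V_0<1$ and any $\Delta>0$, one can choose the displacement, the Raman coupling, and the chemical potentials so that every ground state has contrast above $V_0$ for all $|\delta|\le\Delta$.}

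To see this, fix $C<1$ and $0<\beta<1$ with $C\sqrt{1-\beta^2}>V_0$. Take $b_z=a_z$ and $u=g_1/g_0$. Then $g_q\le2g_0$, so that $g_n\le2g_0$ and $g_s\ge g_0(\gamma_0-C^2/\kappa^2)$. For all small $d$ and all $|\delta|\le\beta\delta_c$, conditions (\ref{hyp}) hold with one and the same $K$. By Eq.~(\ref{main}), a single small value of $\nu$, independent of $d$, then guarantees a contrast above $V_0$. At this $\nu$ the window has half-width
\begin{equation}
\beta\delta_c\ge\beta\kappa\nu\left(\coth\frac{d^2}{8a_z^2}-\frac{C^2}{\kappa^2}\right),
\label{window}
\end{equation}
which exceeds $\Delta$ for small enough $d/a_z$.

We now prove Eq.~(\ref{main}). The strategy is to bound the energy from below on short intervals, and then to build the ground state by reflecting the best interval. Reflections have been used in a similar way for other one-dimensional pattern-forming problems \cite{Muller1993,Giuliani2006}, and periodic minimizers of a reduced model of segregated spin-orbit-coupled gases were obtained in Ref.~\cite{Aftalion}. Below, $\nu$ is small, and $c>0$ and the constants in $O(\cdot)$ depend only on $C$ and $K$.

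We measure densities in units of $\bar n$ and absorb a factor $\bar n$ in the couplings, so that $\bar n=1$ and $g_n=\nu$. By Eqs.~(\ref{gngs}) and (\ref{hyp}), $g_0$ and $g_q$ lie between $c\nu$ and $O(\nu)$, and $g_s\ge c\nu$. The identity $g_q-g_0=(\eta^2/n_0)\kappa^2\mu_b/(\kappa^2+\mu_b)$ also gives $\eta/n_0=O(\nu)$.

Replacing $\Phi$ by $\min(|\Phi|,\sqrt{n_0})$ never raises $W$, and it lowers $W$ wherever $n_b>n_0$. We may therefore assume $0\le\Phi\le\sqrt{n_0}$ without changing the densities of any ground state. The $y$ derivatives in Eq.~(\ref{W}) are nonnegative, so we first study a line of fixed $y$. Setting $\bar s=-\delta/2g_s=-\kappa\delta/\delta_c$ and adding the constant $(\nu+g_s\bar s^2)/2$, we obtain the integrand
\begin{align}
w={}&\frac{|A\Psi|^2}{2}+B+\frac{g_0}{2}n^2-\nu\Big(n-\frac12\Big)\nonumber\\
&+\frac{C^2g_q}{4\kappa^2}s_z^2+\frac{g_s}{2}(s_z-\bar s)^2 .
\label{w}
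\end{align}

For an upper bound, take $\Psi=Z$ with $N=1$ and $S=\bar s$. For the buffer take $n_b=n_0-\eta-\tau\eta(n-1)$, with $\tau=\mu_b/(\mu_b+\kappa^2)$. Then $n_b=n_0[1-O(\nu)]$, and
\begin{align}
\langle B\rangle&=\frac{\eta^2g_bC^2\alpha^2}{4}\Big[\frac{\tau^2\kappa^2}{\mu_b}+(1-\tau)^2\Big][1+O(\nu)]\nonumber\\
&=\frac{(g_q-g_0)C^2\alpha^2}{4}+O(\nu^2).
\label{Bup}
\end{align}
The terms of order $\nu$ in $\langle w\rangle$ add up to $(g_n-\nu)/2=0$. Hence this state has $\langle w\rangle<K'\nu^2$, for some $K'$ depending only on $C$ and $K$.

For the lower bound, let $\ell=\pi/\kappa$ and consider two kinds of intervals of length $T\le2\ell$. A \emph{cell} has $s_y=0$ at both ends. A \emph{gap} has $T\ge\ell$, and $s_y$ does not change sign on it. We call such an interval \emph{good} if the average of $w$ over it is at most $K'\nu^2$.

Let $[0,T]$ be good, let brackets denote averages over it, and put $r^2=\langle|A\Psi|^2\rangle$. Since $g_0n^2/2-\nu n\ge g_0n^2/4-\nu^2/g_0$, Eq.~(\ref{w}) gives $r^2=O(\nu)$ and $\langle n^2\rangle=O(1)$. By the definition of $A$,
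\begin{equation}
\Psi'=M\Psi+iA\Psi,\qquad M=i\sigma_z-C\sigma_y .
\label{ode}
\end{equation}
Because $M^2=-\kappa^2$, the propagator $e^{Mx}=\cos\kappa x+(M/\kappa)\sin\kappa x$ is bounded for all real $x$. The function $Z=e^{Mx}\Psi(0)$ has the form (\ref{Z}), and integration of Eq.~(\ref{ode}) yields $|\Psi-Z|=O(Tr)$. As $|\Psi|=O(1)$ at some point of the interval, both functions are $O(1)$ throughout it. The densities of $\Psi$ are therefore given by Eq.~(\ref{Zdens}) up to errors $O(Tr)$.

We claim that in all cases
\begin{gather}
\langle n\rangle=N+O(r),\qquad \langle n^2\rangle=N^2+\frac{C^2\alpha^2}{2}+O(r),\nonumber\\
\langle B\rangle\ge\frac{(g_q-g_0)C^2\alpha^2}{4}-O(\nu r).
\label{claim}
\end{gather}
On a gap, the sine in Eq.~(\ref{Zdens}) takes both values $\pm1$ while $s_y$ keeps its sign. Thus $\alpha=O(r)$, and the claim follows from $B\ge0$.

On a cell, $s_y(0)=0$ allows us to take $\vartheta=0$, with $\alpha$ of either sign. The condition $s_y(T)=0$ then gives $\alpha\sin2\kappa T=O(Tr)$. If $T<\ell/4$, this again implies $\alpha=O(r)$ and the claim. If $T\ge\ell/4$, choose an integer $j\ge1$ with $|2\kappa T-j\pi|\le\pi/2$, and set $Q=j\pi/T$. Then $4\kappa/3\le Q\le4\kappa$ and
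\begin{equation}
\alpha(Q-2\kappa)=O(r),\qquad n=N+C\alpha\cos Qx+O(r),
\label{lock}
\end{equation}
which proves the first line of Eq.~(\ref{claim}).

It remains to bound $B$ on such a cell. Since $n_b\le n_0$, we have $\Phi'^2/2\ge n_b'^2/8n_0$, so $B$ is bounded below by a quadratic form in the densities. We expand them in cosine series on $[0,T]$ and keep only the mode $\cos Qx$, whose coefficients in $n$ and $n_b$ we call $n_Q$ and $b_Q$. Minimizing over $b_Q$ gives
\begin{equation}
\langle B\rangle\ge\frac{Q^2b_Q^2}{16n_0}+\frac{g_b}{4}(b_Q+\eta n_Q)^2\ge\frac{g(Q)-g_0}{4}\,n_Q^2 .
\label{Blow}
\end{equation}
Here $n_Q=C\alpha+O(r)$. In the above range of $Q$, Eq.~(\ref{gQ}) gives $g(Q)-g_q=O(\nu|Q-2\kappa|)$. Together with Eq.~(\ref{lock}), this completes the proof of Eq.~(\ref{claim}).

We now insert Eq.~(\ref{claim}) and $s_z=S+O(r)$ in Eq.~(\ref{w}), after lowering the coefficient $g_s$ of the last term to $\hat g=\min(g_s,\nu)\ge c\nu$. This step makes the errors independent of $g_2$. Using $\alpha^2+S^2/\kappa^2=N^2$ and $g_n=\nu$, we find
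\begin{equation}
\langle w\rangle\ge\frac{r^2}{2}+\frac{\nu}{2}(N-1)^2+\frac{\hat g}{2}(S-\bar s)^2-O(\nu r).
\label{key}
\end{equation}
The last term is at most $r^2/4+O(\nu^2)$ in magnitude. On every good interval, therefore, $r=O(\nu)$, while $N-1$ and $S-\bar s$ are $O(\sqrt\nu)$. It follows that
\begin{equation}
\alpha^2=1-\delta^2/\delta_c^2+O(\sqrt\nu)\ge c .
\label{alpha}
\end{equation}
This rules out $\alpha=O(r)$, so a good interval is neither a gap nor a cell shorter than $\ell/4$. By Eq.~(\ref{lock}) it is a cell with $T=j\ell/2+O(\nu)$. On it $s_y=\kappa\alpha\sin2\kappa x+O(\nu)$, so it can be cut at zeros of $s_y$ into $j$ cells of length $\ell/2+O(\nu)$.

Call a cell \emph{elementary} if $\ell/4\le T\le3\ell/4$, and let $w_0$ be the infimum of $\langle w\rangle$ over all configurations on elementary cells. Half a period of the trial state is such a cell, so $w_0<K'\nu^2$. The infimum is attained. Indeed, along a minimizing sequence the lengths stay in a compact range and the fields are bounded in $H^1$. A subsequence, rescaled to a fixed interval, converges uniformly. This preserves the end conditions, and $\langle w\rangle$ is lower semicontinuous.

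At an end point $x_0$ of a cell, $s_y=0$ means that $\Psi(x_0)$ is a phase $e^{i\chi}$ times a real spinor. The reflection
\begin{align}
\Psi(2x_0-x)&=e^{2i\chi}\Psi(x)^*,\nonumber\\
\Phi(2x_0-x)&=\Phi(x)
\label{refl}
\end{align}
therefore extends the fields continuously. It preserves $n$, $s_z$, and $n_b$, and also $|A\Psi|$, because $\sigma_z$ and $i\sigma_y$ are real matrices. Repeated reflections turn a minimizing cell into an admissible state of period $2T$ with $\langle w\rangle=w_0$.

No admissible state does better. Take one period of any line, repeated if necessary so that it is longer than $\ell$. If $s_y$ has no zeros, divide it into gaps. Otherwise divide into gaps the finitely many maximal zero-free arcs of length at least $\ell$. In the remainder every segment of length $\ell$ contains a zero, so it can be divided into finitely many cells. Finally, cut each good cell into elementary ones. Each piece is now either elementary, with $\langle w\rangle\ge w_0$, or not good, with $\langle w\rangle>w_0$. Every line thus has $\langle w\rangle\ge w_0$, with equality only if all its pieces are minimizing elementary cells.

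Ground states therefore exist, do not depend on $y$, and contain a minimizing elementary cell. The reflected extension of that cell is a ground state as well. Both states solve the stationary Gross-Pitaevskii equations, a regular system of ordinary differential equations in $x$, and they agree on an interval. Hence they coincide everywhere. The densities have the exact period $\lambda=2T=\ell+O(\nu)$, and Eqs.~(\ref{lock}) and (\ref{alpha}) give the profile (\ref{main}). This concludes the proof.

The planar functional is the tight-confinement limit of the three-dimensional one, by the usual argument \cite{Bao2013}. Take a rectangle and boundary phases that accommodate a planar ground state. Let the axial frequency $\omega_z$ tend to infinity with $d/a_z$, $b_z/a_z$, and all planar parameters fixed. In the variable $z/a_z$, the grand potential is a fixed functional plus $\omega_z$ times a nonnegative term that vanishes only on the Gaussian modes. The planar ground state provides an upper bound independent of $\omega_z$. The quartic term then bounds the population of the Gaussian modes, the transverse term makes that of all other modes tend to zero, and the in-plane kinetic energy makes the minimizers compact in $L^2$. By lower semicontinuity every limit is a planar ground state. The $z$-integrated densities of the three-dimensional minimizers thus approach, in $L^1$, profiles of the form (\ref{main}).

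A few remarks concern experiments. Spin-dependent displacements have been realized in optical lattices \cite{deHond2022}, and the buffer could be a third internal state or another species. It is depleted where the gas is dense, so imaging should select the two Raman-coupled states, to whose total density $V$ refers. Since $g_0$ is a small difference, it should be evaluated with the actual scattering lengths. The result (\ref{main}) permits this, provided the couplings are symmetric under exchange of the two spins.

Tight confinement requires $\mu_b$, $\hbar\Omega$, and $E_r$ to be small compared with $\hbar\omega_z$. The choice leading to Eq.~(\ref{window}) has $\mu_b\simeq64(a_z/d)^4E_r$, so the tolerance attainable in a given trap is limited by $\hbar\omega_z$. We have not computed $\nu_0$, and Table~\ref{tab} gives limiting values at low density. The allowed density decreases as $C\to1$, since the screened cost of the stripes, $g_q\bar nC^2/4$ per particle, competes with the barrier $E_r(1-C)^2$ between the two minima. In-plane trapping, temperature, and quantum fluctuations lie outside our analysis.

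In conclusion, a buffer condensate between the two layers screens the interaction that opposes stripes and preserves the one that favors them. With equal repulsive scattering lengths, the Gross-Pitaevskii ground states are exactly periodic stripes whose contrast can approach unity, over a detuning window that can be arbitrarily wide in recoil units. Such deeply modulated states would be a natural setting for studying the loss of superfluid flow across the stripes and their crossover to an array of weakly linked condensates.

\begin{thebibliography}{99}
\bibitem{NoteMass} A buffer of mass $m_b$ is reduced to this case by the rescaling $\Phi\to\sqrt{m_b/m}\,\Phi$. This leaves $g_0$ and $\eta^2g_b$ unchanged and multiplies $\mu_b$ by $m_b/m$, so a heavier buffer screens better.
\end{thebibliography}

\end{document}
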